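\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{main}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Wb}{\mathsf W}
\newcommand{\agl}{\mathcal A_\Lambda}
\newcommand{\ze}{{\overline 0}}
\newcommand{\un}{{\overline 1}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Id}{\operatorname{Id}}

\title{A Short Computation of the Hochschild Cohomology\\
of Clifford--Weyl Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Musson, Pinczon and
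Ushirobira on the Hochschild cohomology of the Clifford--Weyl algebra
$\Cc(n,2k)$, including the description and the uniqueness of the generating
cocycle. It uses no Morita equivalence, no Koszul complex and no previous result
on the cohomology of Weyl algebras. The classification of deformations follows.
\end{abstract}

\section*{Introduction}

All algebras are over $\CC$, and $[a,b]$ always means $ab-ba$.

The \emph{Clifford--Weyl algebra} $A=\Cc(n,2k)$ is the $\ZZ_2$-graded tensor
product of the Clifford algebra $\Cc(n)$ and the Weyl algebra $\Wb=\Wb_{2k}$. It
is generated by Fermi-type operators $\omega_1,\dots,\omega_n$ and Bose-type
operators $p_1,q_1,\dots,p_k,q_k$. Operators of different types anti-commute, and
\[
\omega_a\omega_b+\omega_b\omega_a=2\delta_{ab},\qquad
[p_i,q_j]=\delta_{ij},\qquad [p_i,p_j]=[q_i,q_j]=0 .
\]
Let $V_\ze$ and $V_\un$ be the spans of the Fermi-type and of the Bose-type
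generators, and let $s(X,Y)=[X,Y]$ be the symplectic form of $V_\un$. We put
\[
V=V_\ze\oplus V_\un,\qquad z=\omega_1\cdots\omega_n .
\]

In order to decide when $A$ can be deformed, Musson, Pinczon and Ushirobira
computed its Hochschild cohomology $H^\ell(A)=H^\ell(A,A)$. Our purpose is to
give a simpler proof of their result.

\begin{main}[{\cite[Theorems 3 and 4]{MPU}}]\label{T1}\quad
\begin{enumerate}\itemsep=0pt
\item If $n$ is even, then $H^\ell(A)=\{0\}$ for $\ell>0$.
\item If $n$ is odd, then $H^\ell(A)=\{0\}$ for $\ell\neq0,2k$.
\item If $n$ is odd and $k\geq1$, then $H^{2k}(A)$ has dimension $1$. It is
spanned by the class of a cocycle $\Omega$ such that, for $X_1,\dots,X_{2k}\in V$,
\begin{equation}\label{val}\tag{$*$}
\Omega(X_1,\dots,X_{2k})=
\begin{cases}
s^k(X_1\wedge\dots\wedge X_{2k})\,z&\text{if all }X_i\in V_\un,\\
0&\text{if some }X_i\in V_\ze.
\end{cases}
\end{equation}
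Every $2k$-cocycle with these values is cohomologous to $\Omega$.
\item If $n$ is odd, then $H^\ell(A)\simeq H^\ell(\Cc(1,2k))$ for all $\ell$.
\end{enumerate}
\end{main}

(In \cite{MPU} the factor $z$ is printed as $\omega_1\cdots\omega_{2k+1}$. The
proof given there shows that the product of all Fermi-type generators is meant.)

The known proof is a chain of reductions. In \cite{MPU}, a periodicity lemma and
Morita invariance reduce the theorem to $n=0$ and $n=1$, and these cases are
quoted from Sridharan \cite{Sri}, from Alev, Farinati, Lambre and Solotar
\cite{AFLS}, and from Pinczon \cite{Pin}. The case $n=1$ is a smash product, which
is reduced in turn to the cohomology of $\Wb$ with twisted coefficients. (The
general formula of \cite{BW} for twisted tensor products leads to the same
point.) That cohomology is computed on the Koszul resolution, by contracting
homotopies \cite{Pin} or by the K\"unneth formula and a calculation for $\Wb_2$
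(see \cite{SA}). Finally, to reach $\Omega$, the Koszul resolution is compared
with the normalized bar resolution \cite{Pin}, and a cocycle is carried back
through both reductions by means of relative cochains.

We work with $A$ itself, and these steps are not needed. The tools are the
monomial basis of $A$, the long exact sequence of $\Ext$, and Stokes' formula on a
simplex.

In Section~\ref{S1}, we note that the commutators with Bose-type generators act
on $\Wb$ as partial derivatives and, for odd $n$, on $\Wb z$ as multiplications by
independent variables. A partial derivative is surjective and a multiplication is
injective. In Section~\ref{S2}, one induction turns these two facts into the
vanishing statements and the bound $\dim H^{2k}(A)\leq1$. In Section~\ref{S3}, we
define $\Omega$ by an integral and check that no coboundary has the
values~\eqref{val}. This one check gives both non-triviality and uniqueness. It
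applies to all cocycles, whereas the uniqueness statement of \cite{Pin} concerns
normalized relative ones.

The consequences for deformations are drawn in Section~\ref{S4}:

\begin{main}[{\cite[Theorem 5, Sections 5 and 6]{MPU}}]\label{T2}\quad
\begin{enumerate}\itemsep=0pt
\item If $n$ is even or $k\neq1$, then $A$ is rigid.
\item Let $n$ be odd and $k=1$. Let $\agl$ be the $\CC[\Lambda]$-algebra with the
generators and relations of $A$, except that $[p,q]=1+\Lambda z$. Then $\agl$ is a
non-trivial polynomial deformation of $A$. It is universal: every deformation of
$A$ over $\CC[[\hbar]]$ is equivalent to one obtained from $\agl$ by a
substitution $\Lambda=\lambda(\hbar)\in\hbar\CC[[\hbar]]$.
\end{enumerate}
\end{main}

Several ingredients come from earlier work. The regular sequence
$u_1,\dots,u_{2k}$ of Section~\ref{S1} is the one from which the Koszul
resolution is built (see \cite[Section~3]{SA}), and dividing by one element at a
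time is the classical way to handle such a sequence. Its action by derivatives and
multiplications appears in \cite{Pin,MPU}. Integration over simplices is a
classical source of group cocycles (see \cite{Dup}). For the Weyl algebra, an
integral cocycle was found by Feigin, Felder and Shoikhet \cite{FFS}; Sharapov and
Skvortsov interpreted it by simplices in the symplectic space \cite{SS1} and
extended it to smash products \cite{SS2}, taking the dimensions of the cohomology
spaces as known. Our formula for $\Omega$ is a variant of theirs. The element $D$
of Lemma~\ref{cob} is modelled on the twisting cochain of Koszul duality (see
\cite{Neg}). What we add is the direct argument of Section~\ref{S2} and the
treatment of arbitrary cochains in Lemma~\ref{cob}.

The Appendix fixes our conventions and proves the one standard lemma of
deformation theory that we use. The results of \cite{MPU} on supersymmetry and on
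representations are not discussed here.

\section{Clifford--Weyl algebras and commutators}\label{S1}

Put $m=2k$ and $(x_1,\dots,x_m)=(p_1,q_1,\dots,p_k,q_k)$. The ordered monomials
\[
x^\alpha\omega_I=x_1^{\alpha_1}\cdots x_m^{\alpha_m}\,\omega_{a_1}\cdots\omega_{a_r},
\qquad \alpha\in\NN^m,\quad I=\{a_1<\dots<a_r\}\subset\{1,\dots,n\},
\]
form a basis of $A$. By \emph{lower terms} we mean terms with smaller $|\alpha|$.
The element $z$ commutes with the $x_i$ if $n$ is even. If $n$ is odd, it
anti-commutes with the $x_i$ and commutes with the $\omega_a$.

We regard $A$-bimodules as left modules over $R=A\otimes A^{\rm op}$. The elements
\[
u_i=x_i\otimes1-1\otimes x_i\in R\qquad(1\leq i\leq m)
\]
commute with each other, because the $[x_i,x_j]$ are scalars. So the polynomial
ring $S=\CC[u_1,\dots,u_m]$ acts on $R$ by right multiplication, and on $A$ by
$u_i\cdot y=[x_i,y]$. The latter action preserves each $\Wb\omega_I$. For
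$0\leq j\leq m$, let $K_j$ be the common kernel of $u_1,\dots,u_j$ in $\Wb$.

\begin{lem}\label{comm}\quad
\begin{enumerate}\itemsep=0pt
\item $R$ is a free right $S$-module.
\item $u_j$ maps $K_{j-1}$ onto itself, and $K_m=\CC$.
\item If $n$ is odd, then $\Wb z$ is a free $S$-module with basis $z$.
\end{enumerate}
\end{lem}

\begin{proof}
1. One has $(y\otimes\omega_I)u^\alpha=\pm\,y\otimes x^\alpha\omega_I$, up to
terms which are lower in the second factor. Hence the $y\otimes\omega_I$, with $y$
running over a basis of $A$, form an $S$-basis of $R$.

2. On ordered monomials, $[p_i,\cdot]=\partial/\partial q_i$ and
$[q_i,\cdot]=-\partial/\partial p_i$. So $K_{j-1}$ is the space of polynomials in
$m-j+1$ of the variables, and $\pm u_j$ is the derivative with respect to one of
them.

3. For $w\in\Wb$, one has $u_i\cdot wz=(x_iw+wx_i)z$. Hence
$u^\alpha\cdot z=2^{|\alpha|}x^\alpha z$ up to lower terms, and these elements form
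a basis of $\Wb z$.
\end{proof}

\section{Cohomology of Clifford--Weyl algebras}\label{S2}

The elements $\gamma_a=\omega_a\otimes\omega_a$ of $R$ are commuting involutions,
and they anti-commute with the $u_i$. Therefore the idempotent
\[
\pi=\prod_{a=2}^n\frac{1+\gamma_1\gamma_a}{2}\qquad(\pi=1\ \text{if }n\leq1)
\]
commutes with $S$. Starting from the projective $R$-module $Q_0=R\pi$, we define
$(R,S)$-bimodules
\[
Q_j=R\pi/(R\pi u_1+\dots+R\pi u_j)\qquad(0\leq j\leq m).
\]

\begin{lem}\label{Q}\quad
\begin{enumerate}\itemsep=0pt
\item $\Hom_R(Q_0,A)\simeq\Wb+\Wb z$ as $S$-modules.
\item The sequence $0\to Q_{j-1}\xrightarrow{\ \cdot u_j\ }Q_{j-1}\to Q_j\to0$ is
exact for $1\leq j\leq m$.
\item The $R$-module $A$ is a direct summand of $Q_m$.
\end{enumerate}
\end{lem}

\begin{proof}
1. Evaluation at $\pi$ identifies $\Hom_R(R\pi,A)$ with $\pi\cdot A$. Now
$\gamma_a$ multiplies $x^\alpha\omega_I$ by $(-1)^{|\alpha|+|I\setminus\{a\}|}$.
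So $\pi$ fixes this monomial if $I$ is empty or equal to $\{1,\dots,n\}$, and kills
it otherwise.

2. As a right $S$-module, $Q_{j-1}$ is a direct summand of
$R/(Ru_1+\dots+Ru_{j-1})$, which is free over $\CC[u_j,\dots,u_m]$ by
Lemma~\ref{comm}(1). So $u_j$ acts injectively on $Q_{j-1}$.

3. Let $\varepsilon_\pm=\prod_{a=1}^n\frac12(1\pm\gamma_a)$; thus $\varepsilon_+$
is the usual separability idempotent of $\Cc(n)$. We have
$\varepsilon_+=\varepsilon_+\pi\in R\pi$ and
\[
(\omega_a\otimes1-1\otimes\omega_a)\,\varepsilon_+
=(\omega_a\otimes1)(1-\gamma_a)\,\varepsilon_+=0,\qquad
u_i\varepsilon_+=u_i\varepsilon_+\pi=\varepsilon_-\pi u_i .
\]
So the class of $\varepsilon_+$ in the $A$-bimodule $Q_m$ commutes with all
generators of $A$, and there is an $R$-linear map $A\to Q_m$ sending $1$ to this
class. The map $r\mapsto r\cdot1$ from $R\pi$ to $A$ factors through $Q_m$ and sends
$\varepsilon_+$ to $1$, so it provides a left inverse.
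\end{proof}

\begin{prop}\label{bound}\quad
\begin{enumerate}\itemsep=0pt
\item If $n$ is even, then $H^\ell(A)=\{0\}$ for $\ell>0$.
\item If $n$ is odd, then $\dim H^\ell(A)\leq\delta_{\ell,0}+\delta_{\ell,m}$ for
all $\ell$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $E_j^\ell=\Ext^\ell_R(Q_j,A)$, an $S$-module through the right action of $S$ on
$Q_j$. By Lemma~\ref{Q}, $E_0^\bullet$ is $\Wb+\Wb z$ placed in degree $0$, the
space $H^\ell(A)=\Ext_R^\ell(A,A)$ embeds in $E_m^\ell$, and the long exact sequence
of $\Ext$ gives exact sequences of $S$-modules
\begin{equation}\label{les}
0\to\operatorname{coker}\big(u_j|E_{j-1}^{\ell-1}\big)\to E_j^\ell\to
\ker\big(u_j|E_{j-1}^\ell\big)\to0 .
\end{equation}

Let $n$ be odd. We claim that
\[
E_j^\bullet\simeq\big(K_j\text{ in degree }0\big)\oplus
\big(S/(u_1,\dots,u_j)\text{ in degree }j\big).
\]
For $j=0$ this is Lemma~\ref{comm}(3). Assume it for $j-1$. On the first summand
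$u_j$ is surjective with kernel $K_j$, by Lemma~\ref{comm}(2). On the second it is
injective with cokernel $S/(u_1,\dots,u_j)$. So \eqref{les} gives the claim for $j$.
For $j=m$, both summands are $\CC$.

If $n$ is even, the $S$-module $\Wb+\Wb z$ consists of two copies of $\Wb$ (one if
$n=0$). The same induction shows that $E_j^\bullet$ consists of as many copies of
$K_j$, in degree $0$.
\end{proof}

\section{The generating cocycle}\label{S3}

In this section, $n$ is odd and $k\geq1$. We write
$\nu(X_1,\dots,X_m)=s^k(X_1\wedge\dots\wedge X_m)$. All we use about $\nu$ is that
it is a non-zero alternating $m$-form on $V_\un$.

\subsection{Construction using exponentials}

Take commuting formal variables $t=(t_{ri})$, $1\leq r\leq m+1$, $1\leq i\leq m$,
and extend cochains to $A[[t]]$ term by term. Let $U$ be the set of sums
$\sum v_ix_i$, where the $v_i\in\CC[[t]]$ have no constant term. For $v,w\in U$,
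the commutator $[v,w]$ lies in $\CC[[t]]$, and
\[
e^ve^w=e^{[v,w]/2}e^{v+w},\qquad \omega_ae^v=e^{-v}\omega_a .
\]
So the elements $g=c\,e^v\omega_I$, with $c\in\CC[[t]]^\times$ and $v\in U$, form a
group $G$. Since $ze^{-v}=e^vz$ and $e^ve^we^v=e^{2v+w}$, we have
\begin{equation}\label{act}
g\,(e^{2w}z)\,g^{-1}=e^{2g(w)}z,\qquad\text{where}\quad g(w)=v+(-1)^{|I|}w .
\end{equation}
As the exponential is injective on $U$, this defines an action of $G$ on $U$ by
affine maps. Their linear parts $\pm\Id$ preserve $\nu$, because $m$ is even.

For $w_0,\dots,w_m\in U$, put
\[
J(w_0,\dots,w_m)=\nu(w_1-w_0,\dots,w_m-w_0)
\int_\Delta e^{2(\lambda_0w_0+\dots+\lambda_mw_m)}z\;d\lambda ,
\]
where $\Delta=\{\lambda_r\geq0,\ \sum\lambda_r=1\}$ carries the Lebesgue measure of
total mass $1$. In other words, $J/m!$ is the integral of the $m$-form
$e^{2w}z\,\nu$ over the oriented simplex with vertices $w_0,\dots,w_m$. It has two
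properties:
\begin{gather}
g\,J(w_0,\dots,w_m)\,g^{-1}=J\big(g(w_0),\dots,g(w_m)\big),\label{equi}\\
\sum_{r=0}^{m+1}(-1)^rJ(w_0,\dots,\widehat{w_r},\dots,w_{m+1})=0.\label{stokes}
\end{gather}
The first follows from \eqref{act}. The second is Stokes' formula. Indeed, each
term $\frac1{N!}(2w)^Nz\,\nu$ is a polynomial holomorphic $m$-form on
$V_\un\simeq\CC^m$, with values in a finite-dimensional subspace of $A$. It is
therefore closed, and its integral over the boundary of an affine $(m+1)$-simplex
is zero. This is a polynomial identity in the coordinates of the vertices, so it
holds for vertices in $U$. Summing over $N$ gives \eqref{stokes}.

\begin{prop}\label{exist}
There is an $m$-cochain $\Omega$ such that, for all $g_1,\dots,g_m\in G$,
\begin{equation}\label{Om}
\Omega(g_1,\dots,g_m)=J(w_0,\dots,w_m)\,g_1\cdots g_m,\qquad
w_0=0,\quad w_r=(g_1\cdots g_r)(0).
\end{equation}
It is a cocycle and satisfies \eqref{val}.
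\end{prop}

\begin{proof}
Let $y_r=\sum_it_{ri}x_i$. The coefficient of
$t_{r1}^{\alpha_1}\cdots t_{rm}^{\alpha_m}$ in $e^{y_r}\omega_I$ is
$x^\alpha\omega_I/\alpha!$ up to lower terms, so these coefficients form a basis of
$A$. Comparing coefficients in \eqref{Om} for $g_r=e^{y_r}\omega_{I_r}$ therefore
defines a unique cochain $\Omega$. Substituting for the $t_{ri}$ and multiplying by
scalars, we get \eqref{Om} for all $g_r\in G$.

Now take $g_1,\dots,g_{m+1}\in G$ and define $w_0,\dots,w_{m+1}$ as in \eqref{Om}.
Then
\[
d\Omega(g_1,\dots,g_{m+1})=
\sum_{r=0}^{m+1}(-1)^rJ(w_0,\dots,\widehat{w_r},\dots,w_{m+1})\,g_1\cdots g_{m+1}=0 .
\]
The first equality holds term by term, using \eqref{equi} for $r=0$, and the second
is \eqref{stokes}. Taking $g_r=e^{y_r}\omega_{I_r}$ and comparing coefficients gives
$d\Omega=0$.

If $g_r=\omega_a$ in \eqref{Om}, then $w_r=w_{r-1}$ and $J=0$. So $\Omega$ vanishes
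when one argument lies in $V_\ze$. If $g_r=e^{y_r}$ for all $r$, then
$w_r=y_1+\dots+y_r$, and the right side of \eqref{Om} is $\nu(y_1,\dots,y_m)z$ plus
terms of degree $>m$ in $t$. Keeping the part which is linear in each $y_r$, we
obtain $\Omega(y_1,\dots,y_m)=\nu(y_1,\dots,y_m)z$.
\end{proof}

\subsection{Non-triviality and uniqueness}

\begin{lem}\label{cob}
No coboundary satisfies \eqref{val}.
\end{lem}

\begin{proof}
Let $\Gamma=\bigwedge(\xi_1,\dots,\xi_m)\otimes\CC[\eta]$, with $\eta$ central, and
put $\xi=\xi_1\cdots\xi_m$. In the ordinary (ungraded) tensor product
$\Gamma\otimes A$, consider
\[
D=\xi_1x_1+\dots+\xi_mx_m+\eta\,\omega_1 .
\]
The relations of $A$ give
$D^2=\xi_1\xi_2+\xi_3\xi_4+\dots+\xi_{m-1}\xi_m+\eta^2$. This element is central.
Being monic in $\eta$, it is not a zero divisor.

Extend cochains to $\Gamma\otimes A$ by
$f(\theta_1a_1,\dots,\theta_\ell a_\ell)=\theta_1\cdots\theta_\ell f(a_1,\dots,a_\ell)$
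for $\theta_i\in\Gamma$. The formula for $d$ remains valid, since it never changes
the order of the arguments. Suppose that $d\varphi$ satisfies \eqref{val}.
Evaluating it at $(D,\dots,D)$, we find
\[
c\,\xi z=Dy+yD+D^2b ,
\]
where $c=m!\,\nu(x_1,\dots,x_m)\neq0$, $y=\varphi(D,\dots,D)$, and
$b=\sum_{r=1}^{m-1}(-1)^r\varphi(D,\dots,1,\dots,D)$ with $1$ in the $r$-th place.

Both $\xi z$ and $Dy+yD$ commute with $D$. Hence so does $D^2b$, and therefore so
does $b$. With $Y=y+\frac12Db$, the equation becomes $c\,\xi z=DY+YD$. Let
$Y_i\in A$ be the coefficient of $\xi_1\cdots\widehat{\xi_i}\cdots\xi_m\,\eta^0$ in
$Y$. As $m$ is even, comparing the coefficients of $\xi\,\eta^0$ gives
\[
c\,z=\sum_{i=1}^m(-1)^{i-1}[x_i,Y_i].
\]
Projecting $A=\bigoplus_I\Wb\omega_I$ onto $\Wb z$, we get
$z\in\sum_iu_i\cdot\Wb z$. This contradicts Lemma~\ref{comm}(3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
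Parts 1 and 2 are contained in Proposition~\ref{bound}.

For part 3, the cocycle $\Omega$ of Proposition~\ref{exist} is not a coboundary by
Lemma~\ref{cob}, so its class is a basis of $H^m(A)$ by Proposition~\ref{bound}. Let
$\Omega'$ be another cocycle satisfying \eqref{val}, and write
$\Omega'=c\,\Omega+d\varphi$. Then $d\varphi=(1-c)\Omega$ on $V^m$, and
Lemma~\ref{cob} forces $c=1$.

For part 4, note that the bound of Proposition~\ref{bound}(2) does not depend on $n$
and is attained: by $1$ and $\Omega$ if $k\geq1$, and by the central elements $1$ and
$z$ if $k=0$.
\end{proof}

\begin{rem}
The values on Fermi-type operators cannot be omitted from Lemma~\ref{cob}. For
$k=1$, choose $\varphi$ with $\varphi(pq)=-z$ and $\varphi(qp)=z$, vanishing on $p$,
$q$, $p^2$, $q^2$. Then $d\varphi(X,Y)=s(X,Y)z$ for all $X,Y\in V_\un$. This is the
reason for the term $\eta\,\omega_1$ in $D$.
\end{rem}

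\section{Rigidity and the universal deformation formula}\label{S4}

\begin{proof}[Proof of Theorem~\ref{T2}]
1. Here $H^2(A)=\{0\}$ by Theorem~\ref{T1}. Apply Lemma~\ref{univ} to the constant
deformation.

2. By induction on the degree in $p$ and $q$, the monomials $q^ip^j\omega_I$ span
$\agl$ over $\CC[\Lambda]$. To see that they are independent, we use a Dunkl operator
\cite{Dun}, as is done for rational Cherednik algebras \cite{EG}. Let $B\supset A$ be
the graded tensor product of $\Cc(n)$ and the algebra of differential operators with
coefficients in $\CC[q,q^{-1}]$, where $q$ and $p=d/dq$ are odd. In $B[\Lambda]$, the
element
\[
p'=p-\tfrac12\Lambda\,q^{-1}z
\]
anti-commutes with the $\omega_a$ and satisfies $[p',q]=1+\Lambda z$. So there is a
homomorphism $\agl\to B[\Lambda]$ sending $p$ to $p'$ and fixing the other
generators. The images of our monomials are linearly independent modulo $\Lambda$,
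hence independent over $\CC[\Lambda]$.

In the monomial bases of $\agl$ and of $A$, replace the single element $qp$ by
$\frac12(pq+qp)$, and use the new bases to identify $\agl$ with $A[\Lambda]$. The
product of $\agl$ becomes a polynomial deformation $\mu_0+\Lambda\mu_1+\cdots$ of
$A$, with
\[
\mu_1(p,q)=\tfrac12z,\qquad\mu_1(q,p)=-\tfrac12z,
\]
and $\mu_1=0$ on all other pairs of generators. So a non-zero multiple of the cocycle
$\mu_1$ satisfies \eqref{val}, and by Theorem~\ref{T1} the class of $\mu_1$ is a basis
of $H^2(A)$. Hence the deformation is non-trivial, and it is universal by
Lemma~\ref{univ}.
\end{proof}

\begin{rem}
For $n=2r+1$, one recovers the presentation of the algebra $\agl(r)$ of \cite{MPU} by
setting $p=2E_-$, $q=2E_+$ and replacing $\Lambda$ by $-4(\sqrt{-1})^r\Lambda$.
\end{rem}

\appendix
\section{Appendix}

An $\ell$-cochain of an algebra $A$ is any $\ell$-linear map $f\colon A^\ell\to A$; no
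normalization is imposed. Its coboundary is
\begin{multline*}
df(a_1,\dots,a_{\ell+1})=a_1f(a_2,\dots,a_{\ell+1})
+\sum_{r=1}^{\ell}(-1)^rf(a_1,\dots,a_ra_{r+1},\dots,a_{\ell+1})\\
+(-1)^{\ell+1}f(a_1,\dots,a_\ell)\,a_{\ell+1}.
\end{multline*}
The cohomology $H^\ell(A)$ of this complex is isomorphic to
$\Ext^\ell_{A\otimes A^{\rm op}}(A,A)$ \cite[Chapter~IX]{CE}.

A deformation of $A$ is an associative product
$\mu^\hbar=\mu_0+\hbar\mu_1+\hbar^2\mu_2+\cdots$ on $A[[\hbar]]$, where $\mu_0$ is the
product of $A$ and the $\mu_r$ are $2$-cochains. It is polynomial if it preserves
$A[\hbar]$. Two deformations are equivalent if they are intertwined by a map
$\Id+\hbar\varphi_1+\hbar^2\varphi_2+\cdots$, and $A$ is rigid if all its deformations
are equivalent to $\mu_0$. The term $\mu_1$ is a cocycle, whose class is unchanged by
equivalences. The following argument goes back to Gerstenhaber \cite{Ger}.

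\begin{lem}\label{univ}
Let $\mu^\Lambda=\mu_0+\Lambda\mu_1+\cdots$ be a deformation of $A$ such that the class
of $\mu_1$ spans $H^2(A)$. Then every deformation $\mu'$ of $A$ is equivalent to
$\mu^{\lambda}$ for some $\lambda\in\hbar\CC[[\hbar]]$.
\end{lem}

\begin{proof}
Suppose that $\mu'\equiv\mu^\lambda+\hbar^r\psi\pmod{\hbar^{r+1}}$ for some
$\lambda\in\hbar\CC[[\hbar]]$ and some cochain $\psi$. This holds for $r=1$ with
$\lambda=0$. Subtracting the two associativity equations at order $r$ gives $d\psi=0$,
so $\psi=c\mu_1+d\varphi$. Transporting $\mu'$ by $\Id+\hbar^r\varphi$ subtracts
$\hbar^rd\varphi$ from it, and replacing $\lambda$ by $\lambda+c\hbar^r$ adds
$c\hbar^r\mu_1$ to $\mu^\lambda$, both modulo $\hbar^{r+1}$. After these changes,
$\mu'\equiv\mu^\lambda\pmod{\hbar^{r+1}}$. The successive equivalences and parameters
converge $\hbar$-adically.
\end{proof}

\end{document}
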